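\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rms}[1]{\left\|#1\right\|_{L^2}}

\title{Beating CountSketch without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An item $j\in[n]$ is an $\ell_2$-heavy hitter of a stream if its frequency satisfies $f_j\ge\eps\sqrt{F_2}$, where $F_2=\sum_i f_i^2$. Braverman, Chestnut, Ivkin, and Woodruff showed that all such items can be found in one pass over an insertion-only stream with $O(\eps^{-2}\log\eps^{-1}\log n\log\log n)$ bits. Their proof, like that of the later BPTree algorithm, rests on a chaining bound for the supremum of a random process.

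We give a short proof of their theorem that bounds no supremum. Our algorithm multiplies each update by a running estimate of its item's frequency, obtained from two counters. This roughly squares the frequency vector. After $O(\log\log n)$ squarings, all performed in the same pass, a dominant item owns the largest single update. The analysis uses pairwise independence, the triangle inequality, and Markov's inequality.
\end{abstract}

\section{Introduction}

Many data sets, such as packet traces and query logs, arrive as a stream that can be read once and is too long to store. A basic task is to list the items that occur most often. Formally, the input is a sequence $p_1,\ldots,p_m\in[n]$, the number of occurrences of item $j$ is $f_j$, and $F_2=\sum_j f_j^2$. We want a one-pass algorithm that reports the items with large $f_j$ and stores few bits.

If ``large'' means $f_j\ge\eps m$, the deterministic algorithm of Misra and Gries~\cite{mg} uses $O(\eps^{-1}\log n)$ bits. The $\ell_2$ guarantee asks for every item with $f_j\ge\eps\sqrt{F_2}$. This is much more demanding, since such an item may fill only about $\eps\sqrt m$ of the $m$ positions. For constant $\eps$, the CountSketch of Charikar, Chen, and Farach-Colton~\cite{ccf} meets the $\ell_2$ guarantee with $O(\log^2 n)$ bits, which is optimal if deletions are allowed~\cite{jst}.

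Braverman, Chestnut, Ivkin, and Woodruff~\cite{bciw} discovered that $O(\log n\log\log n)$ bits suffice when there are only insertions. The analysis of their algorithm, CountSieve, combines generic chaining, Slepian's lemma, a derandomized Johnson--Lindenstrauss transform, and Nisan's generator. With Nelson and Wang they later gave BPTree~\cite{bptree}, which removes the $\log\log n$ factor and has the simplest earlier proof that we know. That proof needs a chaining inequality for $4$-wise independent signs, an analysis of a sequence of stopping times, a theorem on tracking $F_2$ throughout the stream, and a scheme for restarting as $F_2$ grows. Sampling-based algorithms are known when the stream order is wholly or partly random~\cite{bgw,vy}.

CountSieve and BPTree share one difficulty. Both learn the heavy hitter a bit at a time, in rounds that end when a counter crosses a threshold. A single large fluctuation can spoil a round, so the counters must be controlled at all times simultaneously. This is why both proofs use chaining.

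\subsection{Our Contributions}

We give a new proof of the main theorem of~\cite{bciw} in which this difficulty does not arise.

\newcommand{\mainstatement}{Let $\eps>0$. There is a one-pass algorithm for insertion-only streams whose output, with probability at least $2/3$, contains every $j$ with $f_j\ge\eps\sqrt{F_2}$ and no $j$ with $f_j\le\frac{\eps}{2}\sqrt{F_2}$. It stores $O(\frac1{\eps^2}\log\frac1\eps\log n\log\log n)$ bits, including its random bits.}
\begin{theorem}[$\ell_2$-Heavy Hitters]\label{thm:main}
\mainstatement
\end{theorem}

Here is the idea. After hashing into buckets, we may assume that one item $H$ exceeds the $\ell_2$ norm of all the others by a large factor $\alpha$. Suppose that we could give each arriving item a weight equal to its frequency so far. Item $j$ would then have total weight $1+2+\cdots+f_j\approx f_j^2/2$, and the advantage of $H$ would grow from $\alpha$ to about $\alpha^2$. Repeating this $O(\log\log m)$ times would make the advantage larger than $m$. At that point the largest single update must belong to $H$.

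We do not know the running frequencies, but when one item dominates, two counters estimate them well enough to raise $\alpha$ to $\alpha^{7/6}$. Each reweighted update is passed on at once, so all the repetitions run in the same pass.

A fluctuation of the counters now affects only the update that arrives at that moment, and only in proportion to its size. It therefore suffices to bound the mean square error at each \emph{fixed} time and add up. There are no stopping times, restarts, guesses of $F_2$, or pseudorandom generators. The signs need only be pairwise independent, and for such signs the supremum bound used in~\cite{bciw,bptree} is false~\cite{nar}.

Several ingredients come from earlier work. Locating a dominant coordinate by the ratio of two linear measurements, and raising its advantage to a fixed power in each of $O(\log\log n)$ steps, is the method of Indyk, Price, and Woodruff~\cite{ipw} for adaptive sparse recovery. There each step measures the vector again, which would cost another pass; a resemblance to BPTree is noted in~\cite{bptree}. Letting one sketch screen the input of another is the idea of the Amplifier in~\cite{bciw}, and we also follow that paper in reducing to a single heavy hitter. Summing running counts to obtain a square goes back to~\cite{ams}. What is new, to our knowledge, is to use the estimate as a weight, which removes the need to decide when a step begins or ends. We obtain exactly the bound of~\cite{bciw}, not the stronger bound of BPTree.

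\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} presents the algorithm and proves Theorem~\ref{thm:main} from two short lemmas. Section~\ref{sec:point} proves the first, which bounds the error of the two-counter estimate. Section~\ref{sec:precision} proves the second, which says that $O(\log n)$ digits of each number are enough.

\subsection{Preliminaries}\label{sec:prelim}

As in~\cite{bciw}, we assume $\log m=O(\log n)$. In space bounds, $\log\frac1\eps$ and $\log\log n$ are taken to be at least $1$. We assume $\eps\le1$, since otherwise the empty output is correct.

A \emph{weighted stream} is a sequence of updates $(p_t,w_t)$, $t\in[m]$, with $p_t\in[n]$ and integer weights $w_t\ge0$. An ordinary stream has all weights $1$. Shorter streams can be padded with updates of weight $0$, so the algorithm needs to know $m$ only as a polynomial upper bound on the length. We write $f_j^{(t)}$ for the total weight of item $j$ in the first $t$ updates, and $f_j=f_j^{(m)}$. Thus $0\le f_j^{(t)}\le f_j$.

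\begin{definition}
Item $H$ is \emph{$\alpha$-dominant} in a weighted stream if $f_H>0$ and $f_H^2\ge\alpha^2\sum_{j\ne H}f_j^2$.
\end{definition}

For a random variable $Z$ we write $\rms Z=(\E Z^2)^{1/2}$. This is a norm, so it obeys the triangle inequality whatever the dependence between the summands. A pairwise independent hash function from $[n]$ to a set of size $2^r$ can be stored and evaluated in $O(r+\log n)$ bits.

We cite two classical sketches. They are used only to discard false candidates at the end, and their space bounds include their random bits.
\begin{itemize}
\item \emph{AMS}~\cite{ams}. With $O(\log n)$ bits one can compute in one pass a number $\Lambda$ such that $0.9\sqrt{F_2}\le\Lambda\le1.1\sqrt{F_2}$ with probability at least $0.9$.
\item \emph{CountSketch}~\cite{ccf}. For $\eta,\delta\in(0,\frac12]$, a one-pass sketch of $O(\eta^{-2}\log\delta^{-1}\log n)$ bits gives estimates $\tilde f_j$ such that $\Pr(|\tilde f_j-f_j|>\eta\sqrt{F_2})\le\delta$ for each fixed $j$.
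\end{itemize}

\section{$\ell_2$ heavy hitters algorithm}\label{sec:main}

The main task is to identify an item that is $\alpha$-dominant for a large constant $\alpha$. We make no attempt to optimize constants. The building block is Square, Algorithm~\ref{alg:square}, which turns one weighted stream into another. Its parameter $K$ is a power of two.

\begin{algorithm}[ht]
\begin{algorithmic}
\Procedure{Square}{Weighted stream $S$, $K$}
\State Sample pairwise independent $s:[n]\to\{-1,1\}$
\State Independently, sample pairwise independent $u:[n]\to\{0,1,\ldots,K^4-1\}$
\State $X\gets0$, $Y\gets0$
\For{each update $(p_t,w_t)$ of $S$}
\State $X\gets X+s(p_t)\,w_t$
\State $Y\gets Y+s(p_t)\,u(p_t)\,w_t$
\State $e_t\gets\max\{0,\ |X|-|Y-u(p_t)X|\}$
\State Emit the update $(p_t,\ w_te_t)$
\EndFor
\EndProcedure
\end{algorithmic}
\caption{Multiply each update by an estimate of its item's running frequency.}\label{alg:square}
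\end{algorithm}

If only $H$ contributed to the counters, $|X|$ would be its running frequency and $Y/X$ would be its label $u(H)$. Then $e_t$ would equal $f_H^{(t)}$ for items with that label and $0$ for all others. The following lemma, proved in Section~\ref{sec:point}, says that little changes when $H$ is merely dominant.

\begin{lemma}[Point Query Inequality]\label{lem:point}
Suppose that $H$ is $K^6$-dominant in $S$. For every fixed $t$,
\[
\rms{e_t-f_H^{(t)}}\le\frac{2f_H}{K^2}\quad\text{if }p_t=H,
\qquad\text{and}\qquad
\rms{e_t}\le\frac{3f_H}{K^2}\quad\text{if }p_t\ne H.
\]
\end{lemma}

\subsection{Description of CountSquare}

CountSquare, Algorithm~\ref{alg:cascade}, chains together independent copies of Square. Each arriving update passes through all of them before the next one is read, so no intermediate stream is stored. The parameters are
\[
k_0=6,\qquad k_{i+1}=\lfloor 7k_i/6\rfloor,\qquad K_i=2^{k_i},\qquad L=\min\{i: K_i^6>m\}.
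\]
Since $k_{i+1}-k_i=\lfloor k_i/6\rfloor\ge\max\{1,k_i/12\}$, we have $k_i\ge6+i$ and $L=O(\log\log m)$.

\begin{algorithm}[ht]
\begin{algorithmic}
\Procedure{CountSquare}{Stream $S$}
\State $S_0\gets S$
\State $S_{i+1}\gets\textsc{Square}(S_i,K_i)$ for $i=0,\ldots,L-1$ \Comment{All in the same pass}
\State \Return the item of an update of largest weight in $S_L$
\EndProcedure
\end{algorithmic}
\caption{Find one dominant item.}\label{alg:cascade}
\end{algorithm}

Repeated squaring produces long integers, so the arithmetic is done in floating point. Throughout, $e_t$ denotes the value that a copy of Square would compute on its input in exact arithmetic, and $w'_t$ denotes the weight that it actually emits. The next lemma is proved in Section~\ref{sec:precision}.

\begin{lemma}[Precision]\label{lem:precision}
Each copy of Square in CountSquare can be implemented in $O(\log n)$ bits so that the emitted weights are nonnegative integers and, whenever $H$ is $K^6$-dominant in its input,
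\begin{equation}\label{eq:round}
|w_t'-w_te_t|\le w_t f_H/K^2\qquad\text{for all }t.
\end{equation}
\end{lemma}

\subsection{Square correctness}

\begin{lemma}[Square Correctness]\label{lem:square}
Suppose that $H$ is $K^6$-dominant in $S$ and that the emitted weights satisfy~\eqref{eq:round}. With probability at least $1-400/K^2$, $H$ is $K^7$-dominant in the stream emitted by $\textsc{Square}(S,K)$.
\end{lemma}

\begin{proof}
Let $g_j=\sum_{t:p_t=j}w'_t$ be the new frequency of $j$.

First let $j\ne H$. By Lemma~\ref{lem:point} and~\eqref{eq:round}, every update to $j$ has $\rms{w'_t}\le4w_tf_H/K^2$. The triangle inequality gives $\rms{g_j}\le4f_jf_H/K^2$, and hence
\[
\E\sum_{j\ne H}g_j^2\le\frac{16f_H^2}{K^4}\sum_{j\ne H}f_j^2\le\frac{16f_H^4}{K^{16}}.
\]
By Markov's inequality, $\sum_{j\ne H}g_j^2\le f_H^4/(16K^{14})$ except with probability $256/K^2$.

Next consider $H$. With exact running frequencies its new frequency would be
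\[
G=\sum_{t:p_t=H}w_tf_H^{(t)}=\frac12\Bigl(f_H^2+\sum_{t:p_t=H}w_t^2\Bigr)\ge\frac{f_H^2}{2}.
\]
By Lemma~\ref{lem:point} and~\eqref{eq:round}, every update to $H$ has $\|w'_t-w_tf_H^{(t)}\|_{L^2}\le3w_tf_H/K^2$. The triangle inequality gives $\rms{g_H-G}\le3f_H^2/K^2$. By Markov's inequality applied to $(g_H-G)^2$, we have $g_H\ge f_H^2/4$ except with probability $144/K^4$.

When both bounds hold, $g_H>0$ and $g_H^2\ge f_H^4/16\ge K^{14}\sum_{j\ne H}g_j^2$.
\end{proof}

\subsection{CountSquare correctness}

\begin{theorem}[CountSquare Correctness]\label{thm:cascade}
If $H$ is $2^{36}$-dominant in an ordinary stream $S$, then CountSquare returns $H$ with probability at least $3/4$. On every stream it uses $O(\log n\log\log n)$ bits.
\end{theorem}

\begin{proof}
By assumption, $H$ is $K_0^6$-dominant in $S_0$. The stream $S_i$ is determined by copies $0,\ldots,i-1$ of Square, so it is independent of the hash functions of copy $i$. Condition on any $S_i$ in which $H$ is $K_i^6$-dominant. Since $K_i^7\ge K_{i+1}^6$, Lemma~\ref{lem:square} shows that $H$ is $K_{i+1}^6$-dominant in $S_{i+1}$ except with probability $400/K_i^2$. Thus $H$ is $K_L^6$-dominant in $S_L$ except with probability
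\[
\sum_{i\ge0}400\cdot4^{-(6+i)}<\frac14 .
\]
In that case, as $K_L^6>m$, the total weight of $H$ in $S_L$ is more than $m$ times that of any other item. There are at most $m$ updates to $H$, so one of them outweighs every update to another item, and $H$ is returned.

The algorithm stores $L=O(\log\log n)$ copies of Square and the largest update of $S_L$ seen so far. Lemma~\ref{lem:precision} gives the space bound.
\end{proof}

The standard reduction to one dominant item now completes the proof.

\newtheorem*{restated}{Theorem~\ref{thm:main}}
\begin{restated}[$\ell_2$-Heavy Hitters]
\mainstatement
\end{restated}

\begin{proof}
Let $\alpha=2^{36}$, let $B$ be the least power of two with $B\ge4\alpha^2/\eps^2$, and let $Q=\lceil\log_2(10/\eps^2)\rceil$. Independently choose pairwise independent functions $h_1,\ldots,h_Q:[n]\to[B]$. For each $(q,b)\in[Q]\times[B]$, run an independent CountSquare on the substream of items $j$ with $h_q(j)=b$. Call the at most $QB$ returned items \emph{candidates}. Independently, run AMS, and run CountSketch with $\eta=\eps/10$ and $\delta=1/(10QB)$. Report the candidates $j$ with $\tilde f_j\ge\frac34\eps\Lambda$.

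Let $f_H\ge\eps\sqrt{F_2}$ and fix $q$. The other items in the bucket of $H$ have expected second moment at most $F_2/B\le f_H^2/(4\alpha^2)$. By Markov's inequality, $H$ is $\alpha$-dominant in its bucket with probability at least $3/4$. By Theorem~\ref{thm:cascade}, it is therefore returned with probability at least $(3/4)^2>1/2$. There are at most $\eps^{-2}$ such items $H$, so all of them are candidates except with probability $\eps^{-2}2^{-Q}\le1/10$.

The candidates are independent of the CountSketch. Hence, except with probability $1/10$, every candidate has $|\tilde f_j-f_j|\le0.1\eps\sqrt{F_2}$. Except with probability $1/10$, the cutoff $\frac34\eps\Lambda$ lies between $0.675\eps\sqrt{F_2}$ and $0.825\eps\sqrt{F_2}$. With probability at least $7/10$, none of the three failures occurs. Then every $j$ with $f_j\ge\eps\sqrt{F_2}$ is a candidate with $\tilde f_j\ge0.9\eps\sqrt{F_2}$, and it is reported. Every candidate with $f_j\le\frac\eps2\sqrt{F_2}$ has $\tilde f_j\le0.6\eps\sqrt{F_2}$, and it is not reported.

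The $QB=O(\eps^{-2}\log\eps^{-1})$ copies of CountSquare use $O(\log n\log\log n)$ bits each. The functions $h_q$ and the two sketches use $O(\eps^{-2}\log\eps^{-1}\log n)$ bits in total.
\end{proof}

As in~\cite{bciw}, the same algorithm estimates the largest frequency.

\begin{corollary}
Within the space bound of Theorem~\ref{thm:main}, one can estimate $\max_jf_j$ to within $\pm\eps\sqrt{F_2}$ with probability at least $2/3$.
\end{corollary}

\begin{proof}
Return the largest $\tilde f_j$ of a reported item, or $0$ if there is none. On the success event above, the answer lies between $0$ and $\max_jf_j+0.1\eps\sqrt{F_2}$. If $\max_jf_j\ge\eps\sqrt{F_2}$, it is also at least $\max_jf_j-0.1\eps\sqrt{F_2}$.
\end{proof}

\section{Point Query Inequality}\label{sec:point}

The estimate is a Lipschitz function of the counters, so we can compare it with the case in which $H$ is alone.

\begin{proof}[Proof of Lemma~\ref{lem:point}]
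Write $D=K^4$, $j=p_t$, and $a=f_H^{(t)}$. Then $e_t=\phi(X,Y)$, where
\[
\phi(x,y)=\max\{0,\ |x|-|y-u(j)x|\}.
\]
Since $0\le u(j)\le D-1$,
\begin{equation}\label{eq:lip}
|\phi(x,y)-\phi(x',y')|\le D|x-x'|+|y-y'|.
\end{equation}
At time $t$ the counters are $X=s(H)a+N$ and $Y=s(H)u(H)a+N'$, where
\[
N=\sum_{i\ne H}s(i)f_i^{(t)},\qquad N'=\sum_{i\ne H}s(i)u(i)f_i^{(t)}.
\]
The signs are pairwise independent and independent of $u$, so the cross terms in $\E N^2$ and $\E N'^2$ vanish. As $\sum_{i\ne H}(f_i^{(t)})^2\le f_H^2/K^{12}$, we get $\rms N\le f_H/K^6$ and $\rms{N'}\le Df_H/K^6$.

Let $I$ be the indicator of the event $u(j)=u(H)$. The labels are integers, so
\[
\phi\bigl(s(H)a,\ s(H)u(H)a\bigr)=a\max\{0,\ 1-|u(H)-u(j)|\}=aI.
\]
By~\eqref{eq:lip},
\[
\rms{e_t-aI}\le D\rms N+\rms{N'}\le\frac{2f_H}{K^2}.
\]
If $j=H$ then $I=1$, which gives the first claim. If $j\ne H$ then $\rms{aI}=a/\sqrt D\le f_H/K^2$, and the triangle inequality gives the second.
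\end{proof}

\section{Reduced precision}\label{sec:precision}

It remains to check that the numbers can be stored. Let $b=\lceil\log_2(m^4n)\rceil+5$. We represent an integer by its sign, its $b$ leading binary digits, and an exponent. After each addition, subtraction, or multiplication, we set all further digits to zero. This is ordinary floating-point arithmetic with rounding toward zero, and its workspace is linear in the size of the representation. Rounding preserves signs and integrality, never increases a magnitude, and has relative error at most $\gamma=2^{1-b}\le1/(16m^4n)$.

\begin{proof}[Proof of Lemma~\ref{lem:precision}]
Consider one copy of Square. Let $D=K^4$ and let $W=\sum_tw_t$ be its total input weight. By the choice of $L$ we have $K^6\le m$. Since rounding never increases a magnitude, the computed counters satisfy $|X|\le W$ and $|Y|\le DW$, and the computed estimate lies in $[0,W]$. In particular, the emitted weights are nonnegative integers. Every operation other than the final multiplication by $w_t$ has a result of magnitude at most $2DW$, and so commits an error of at most $E=2\gamma DW$.

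\emph{Accuracy.} Each update causes one rounding for $X$ and two for $Y$, so the counters stay within $mE$ and $2mE$ of their exact values. By~\eqref{eq:lip}, this moves the estimate by at most $(Dm+2m)E$. The three operations that evaluate $\phi$ add at most $3E$. Rounding the final product changes it by at most $\gamma w_tW\le w_tE$. Therefore
\[
|w'_t-w_te_t|\le(Dm+2m+4)E\,w_t\le14\gamma m^3W\,w_t\le\frac{W}{mn}\,w_t .
\]
If $H$ is $K^6$-dominant then $W\le nf_H$. Since $K^2\le m$, this proves~\eqref{eq:round}.

\emph{Storage.} If the input weights are at most $V$, then $W\le mV$ and the emitted weights are at most $mV^2$. By induction, the weights in $S_i$ are at most $m^{2^i-1}$, for every ordinary input stream and all random choices. Hence no number in CountSquare has magnitude above $2m^{2^L+1}$, and every exponent fits in $O(L+\log\log m)=O(\log\log m)$ bits. A copy of Square thus stores a constant number of $O(\log n)$-bit numbers, together with the functions $s$ and $u$, which also take $O(\log n)$ bits.
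\end{proof}

\end{document}
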